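\documentclass[aps,prd,reprint,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Pressure-Energy Equation of State of the Nucleon from Small to Large Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trace and traceless parts of the energy-momentum tensor (EMT) obey $p_{\rm tr}=-\epsilon_{\rm tr}$ and $\overline p=\overline\epsilon/3$, but these relations do not fix the total pressure as a function of the total energy density. We derive this function in QCD, in both asymptotic regimes, for a nucleon on a three-sphere of radius $R$, where $p=-dE/dV$ holds exactly. At large $R$ we find $p/\epsilon=(2D+3)/(4M^2R^2)$, where $M$ is the nucleon mass and $D$ its $D$-term, and we obtain the one-pion-loop correction in closed form. At small $R$ we compute the energy through two loops. There the trace-anomaly energy is negative and $p>\epsilon/3$. The two limits give an exact sum rule for the trace part of the energy, $\int_0^\infty dR\,(M-4E_{\rm tr})=9/2$, and show that $E_{\rm tr}$ changes sign under compression. For $D<-3/2$, as found dispersively and on the lattice, there is a finite equilibrium volume at which the energy is below $M$. The recently proposed scalings $E_{\rm tr}\propto V$ and $\overline E\propto V^{-1/3}$ fail because the two parts exchange energy, and we determine the exchange term. We also prove that an axisymmetric superconducting vortex on a sphere of any size has positive pressure for type II and negative pressure for type I.
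\end{abstract}

\maketitle

\section{Introduction}

An equation of state tells how the energy of a system changes under compression. For a single hadron, the information usually considered is the stress distribution extracted from the gravitational form factors (GFFs)~\cite{Polyakov}. Pressure-energy curves have been formed by eliminating the radial coordinate between the stress and energy distributions~\cite{Lorce}, and related constructions are used in models of dense matter~\cite{Pradhan}. The GFFs, however, are matrix elements in the uncompressed nucleon, and their reading as three-dimensional densities is ambiguous~\cite{Jaffe}.

Liu~\cite{Liu} has recently studied the two-component equations of state
\begin{equation}\label{eq:two}
p_{\rm tr}=-\epsilon_{\rm tr},\qquad \overline p=\tfrac13\,\overline\epsilon
\end{equation}
for the trace and traceless parts of the EMT (see also Ref.~\cite{Won}). He defined the pressure by a variation of the spatial metric and considered a uniform dilation. From this he inferred $E_{\rm tr}\propto V$ and $\overline E\propto V^{-1/3}$, and hence a constant confining pressure. He also drew parallels with type-II vortices and with the cosmological constant.

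Here we keep this definition of the pressure and follow the nucleon eigenstate through a finite dilation. In infinite flat space a uniform dilation is only a change of coordinates, so we take space to be a three-sphere. Equation~(\ref{eq:two}) then holds at every volume, with no Fourier transform or wave packet. What it leaves open is the ratio of the two components, and that is what we calculate. The main results are the large-volume equation of state (\ref{eq:wlarge}), the small-volume equation of state (\ref{eq:wsmall}), and the sum rule (\ref{eq:sumrule}).

We build on several earlier ideas. The $D$-term is known to act as a coupling to the scalar curvature~\cite{PS,Alharazin,Arriola}. Manton and Ruback placed a classical Skyrmion on a three-sphere, where its energy has a minimum at finite radius~\cite{Manton}, and the thermodynamic pressure of Skyrmions was studied in Ref.~\cite{Adam}. Gauge theory on a small three-sphere is weakly coupled~\cite{Aharony}, and the anomalous dimensions of three-quark operators are known~\cite{KM,GRS}. To our knowledge, the equation of state that follows for the nucleon in QCD has not been derived before.

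We use no model of the nucleon. The QCD derivations rest on the derivative expansion of a theory with a mass gap at large $R$, and on renormalization-group improved perturbation theory at small $R$. Isospin is exact, the quarks are massive, $\theta=0$, and electromagnetism is omitted.

\section{Rest Energy and Gravitational Form Factors}

Write $T^{\mu\nu}=\overline T^{\mu\nu}+\frac14g^{\mu\nu}T^\rho_\rho$. A state with energy density $\epsilon$ and pressure $p=\frac13\langle T^{ii}\rangle$ has
\begin{equation}\label{eq:split}
\epsilon_{\rm tr}=-p_{\rm tr}=\tfrac14(\epsilon-3p),\qquad
\overline\epsilon=3\overline p=\tfrac34(\epsilon+p).
\end{equation}
Thus Eq.~(\ref{eq:two}) is compatible with any function $p(\epsilon)$. For a nucleon at rest in flat space the integrated pressure vanishes, which gives Ji's partition $E_{\rm tr}=M/4$, $\overline E=3M/4$~\cite{Ji}.

We need only one GFF. In the Breit frame, with nonrelativistically normalized states,
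\begin{equation}\label{eq:GFF}
\langle \vec q/2|T^{ij}(0)|-\vec q/2\rangle=\frac{q^iq^j-\delta^{ij}\vec q^{\,2}}{4M}\,D(-\vec q^{\,2}),\qquad D\equiv D(0).
\end{equation}
This is the normalization of Ref.~\cite{Polyakov}; the form factor of Ref.~\cite{Liu} is one quarter of ours. A dispersive analysis at the physical pion mass gives~\cite{Cao}
\begin{equation}\label{eq:Dvalue}
D=-3.38^{+0.34}_{-0.35},
\end{equation}
in agreement with lattice QCD at $m_\pi\approx170$ MeV~\cite{Hackett}.

\section{Definition of Pressure}

Consider the static metric $ds^2=dt^2-h_{ij}dx^idx^j$, with $h$ the round metric of radius $R$ and volume $V=2\pi^2R^3$. States carry two spins $(j_1,j_2)$ under the isometry group $SU(2)_1\times SU(2)_2$. Let $E(R)$ be the lowest level with the flavor quantum numbers of the nucleon in the representation $(\frac12,0)$. Its parity partner $(0,\frac12)$ has the same energy. All quantities are measured from their values in the vacuum on the same sphere, so purely geometric counterterms drop out.

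The stress in this state is homogeneous and isotropic. Indeed, the state is invariant under $SU(2)_2$, which acts transitively on the sphere. Hence $\langle T^{00}\rangle$ is constant, and so is the stress $\langle T^{ab}\rangle$ in the $SU(2)_2$-invariant orthonormal frame. The traceless part of $\int dV\,T^{ab}$ has spin 2 under $SU(2)_1$, so its matrix elements in a doublet vanish. Therefore $\epsilon=E/V$ and $\langle T^{ab}\rangle=p\,\delta^{ab}$.

Under a static change of the metric, the Feynman-Hellmann theorem gives
\begin{equation}\label{eq:FH}
\delta E=-\frac12\int dV\,\langle T^{ij}\rangle\,\delta h_{ij}.
\end{equation}
Taking $\delta h_{ij}=2h_{ij}\,\delta R/R$ and using Eq.~(\ref{eq:split}), we obtain
\begin{equation}\label{eq:exact}
p=-\frac{dE}{dV}=-\frac{RE'}{3V},\qquad
E_{\rm tr}=\frac14\frac{d(RE)}{dR},\qquad
\overline E=\frac14(3E-RE').
\end{equation}
The mechanical pressure thus equals the zero-temperature thermodynamic pressure, and the single function $E(R)$ determines both components.

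\section{Large Volume}

\subsection{The $D$-term and the equation of state}

Let $h$ for the moment be any metric on a closed three-dimensional space of fixed shape and overall size $R\gg1/m_\pi$. Pions and nucleon excitations can be integrated out. This leaves a local Hamiltonian for a two-component spinor, organized in derivatives.

Parity excludes terms with an odd number of derivatives. At second order, covariance allows only $\nabla^2$ and the scalar curvature $\mathcal R$, since $\epsilon^{ijk}\sigma_k\nabla_i\nabla_j$ and $\sigma^i\sigma^j\mathcal R_{ij}$ both reduce to $\mathcal R$. We introduce $\mathcal D=-i\sigma^i\nabla_i$, which obeys $\mathcal D^2=-\nabla^2+\mathcal R/4$. The flat-space dispersion relation then gives
\begin{equation}
H_{\rm eff}=M+\frac{\mathcal D^2}{2M}+b\,\mathcal R+O(R^{-4}).
\end{equation}

To fix the constant $b$, take $h_{ij}=e^{2\phi}\delta_{ij}$ with $\phi$ small and compare Breit-frame matrix elements. In QCD, $\delta H=-\int d^3x\,\phi\,T^{ii}$, and Eq.~(\ref{eq:GFF}) gives $D\vec q^{\,2}\widetilde\phi/(2M)$ at order $\vec q^{\,2}$.

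In the effective theory, rescale the spinor by $e^{3\phi/2}$ so that its norm is the flat one. Then $\mathcal D=e^{-\phi/2}(\vec\sigma\cdot\vec P)\,e^{-\phi/2}$. The matrix element of $\delta\mathcal D$ is proportional to $\vec\sigma\cdot(\vec P+\vec P')$, which vanishes in the Breit frame. Only $\delta\mathcal R=-4\nabla^2\phi$ contributes, and it gives $4b\,\vec q^{\,2}\widetilde\phi$. Hence $b=D/(8M)$ and
\begin{equation}\label{eq:Heff}
H_{\rm eff}=M+\frac1{2M}\Big(\mathcal D^2+\frac D4\,\mathcal R\Big)+O(R^{-4}).
\end{equation}

On the sphere $\mathcal R=6/R^2$. The smallest eigenvalue of $\mathcal D^2$ is $9/(4R^2)$, with eigenspace $(\frac12,0)\oplus(0,\frac12)$~\cite{Harmonics}. Therefore
\begin{equation}\label{eq:Elarge}
E=M+\frac{c}{R^2}+O(R^{-4}),\qquad c=\frac{3(2D+3)}{8M}.
\end{equation}
With Eq.~(\ref{eq:exact}), this gives the equation of state
\begin{equation}\label{eq:wlarge}
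\frac p\epsilon=\frac{2D+3}{4M^2R^2}+O(R^{-4}),
\qquad\text{or}\qquad
p=\frac{2D+3}{4M^2}\Big(\frac{2\pi^2}{M}\Big)^{2/3}\epsilon^{5/3}+O(\epsilon^{7/3}).
\end{equation}
To the same order the two components are
\begin{equation}\label{eq:parts}
E_{\rm tr}=\frac M4-\frac{c}{4R^2},\qquad \overline E=\frac{3M}4+\frac{5c}{4R^2},
\end{equation}
and Ji's partition is recovered as $R\to\infty$. Equation~(\ref{eq:Dvalue}) gives $c=-58(11)\ {\rm MeV\,fm^2}$, so the nucleon on a large sphere is under tension.

The pressure depends on the shape of space, but the threshold $D=-3/2$ has a general meaning. The pointwise bound $|\mathcal D\psi|^2\le3|\nabla\psi|^2$, combined with $\mathcal D^2=-\nabla^2+\mathcal R/4$, gives Friedrich's inequality $\langle\mathcal D^2\rangle\ge\frac38\langle\mathcal R\rangle$~\cite{Friedrich}. For any shape, the volume-averaged pressure therefore satisfies, at order $R^{-2}$,
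\begin{equation}\label{eq:bound}
pV=\frac1{3M}\Big\langle\mathcal D^2+\frac D4\mathcal R\Big\rangle\ \ge\ \frac{2D+3}{24M}\,\langle\mathcal R\rangle ,
\end{equation}
with equality on the round sphere. At this order, a negative pressure is possible in some space with $\mathcal R\ge0$ if and only if $D<-3/2$.

\subsection{The pion cloud}

The restriction $m_\pi R\gg1$ can be lifted with the chiral Lagrangian in curved space~\cite{Alharazin}. We count $m_\pi\sim1/R\sim q$ and keep $z=m_\pi R$ fixed. The terms of order $q^2$ have the form of Eq.~(\ref{eq:Heff}). At order $q^3$, parity forbids a contact term. The only contribution is the self-energy of a static nucleon from the vertex $(g_A/2F_\pi)\,\tau^a\vec\sigma\cdot\vec\nabla\pi^a$, with $F_\pi\approx92$ MeV.

The scalar harmonics on the sphere have $-\nabla^2=(k^2-1)/R^2$ and multiplicity $k^2$, for $k\ge1$. With $\nu^2=z^2-1$, second-order perturbation theory gives
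\begin{equation}
E_{\rm loop}=-\frac{3g_A^2}{8F_\pi^2V}\sum_{k\ge1}k^2\,\frac{k^2-1}{k^2+\nu^2}
=-\frac{3g_A^2}{16F_\pi^2V}\sum_{k\in\mathbb Z}\Big[k^2-z^2+\frac{z^2\nu^2}{k^2+\nu^2}\Big].
\end{equation}
Insert the covariant cutoff $e^{\nabla^2/\Lambda^2}$. By Poisson summation, the polynomial part leaves only terms proportional to $\Lambda^3$, $\Lambda m_\pi^2$ and $\Lambda/R^2$, which renormalize $M$ and $D$. The rest follows from $\sum_{k\in\mathbb Z}(k^2+\nu^2)^{-1}=(\pi/\nu)\coth\pi\nu$:
\begin{equation}\label{eq:loop}
E_{\rm loop}=-\frac{3g_A^2m_\pi^3}{32\pi F_\pi^2}\,\frac{\nu\coth\pi\nu}{z}.
\end{equation}

At large $z$ the last factor is $1-1/(2z^2)+O(z^{-4})$. The first term is the familiar $m_\pi^3$ term of the nucleon mass. According to Eq.~(\ref{eq:Elarge}), the second shifts $D$ by $g_A^2Mm_\pi/(16\pi F_\pi^2)$. This is exactly the leading nonanalytic term found from the flat-space form factor in Eq.~(16) of Ref.~\cite{Alharazin}, which checks our matching independently.

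In terms of the physical $M$ and $D$, the result is
\begin{equation}\label{eq:chiral}
E=M+\frac{3(2D+3)}{8MR^2}-\frac{3g_A^2m_\pi^3}{32\pi F_\pi^2}\Big[\frac{\nu\coth\pi\nu}{z}-1+\frac1{2z^2}\Big]+O(q^4).
\end{equation}
It is real for all $z>0$ and contains no new parameter. At $R=1/m_\pi\approx1.4$ fm, the second and third terms are $-29(5)$ MeV and $+3$ MeV.

\section{Small Volume}

On the sphere there are no gluon or quark zero modes, apart from the constant mode of $A_0$ that enforces color neutrality. For $R\to0$, the product $RE$ therefore has an expansion in the $\overline{\rm MS}$ coupling,
\begin{equation}\label{eq:a}
a=\frac{\alpha_s(\mu_R)}{4\pi},\qquad \mu_R=\frac{2e^{-\gamma_E}}R,\qquad R\frac{da}{dR}=2\beta_0a^2+2\beta_1a^3+\dots,
\end{equation}
where $\beta_0=11-\frac23n_f$ and $\beta_1=102-\frac{38}3n_f$. Quark masses and nonperturbative effects contribute positive powers of $R$, which are smaller than any power of $a$.

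At zeroth order the nucleon consists of three quarks in the lowest modes, each with energy $3/(2R)$. There are two multiplets with $I=\frac12$ and spin $(\frac12,0)$. In the one labeled $+$ all quarks have the same chirality. In the one labeled $-$ a spin-zero pair has chirality opposite to that of the third quark. The two do not mix in massless perturbation theory. The two-loop coefficient is linear in $n_f$, so we can write
\begin{equation}
RE_\pm=\frac92+e_1^\pm a+(e_2^\pm+\beta_0\,\hat e_N)\,a^2+O(a^3).
\end{equation}
We shall see that $\hat e_N$ is the same for both multiplets.

The corresponding local operators have the anomalous dimensions (Eq.~(35) of Ref.~\cite{KM}, where $b_0=-\beta_0$)
\begin{equation}
\gamma_+=-4a+\Big(\!-12+\frac{16}3\beta_0\Big)a^2,\qquad
\gamma_-=-4a+\Big(\!-\frac{76}3+\frac{16}3\beta_0\Big)a^2 .
\end{equation}
Continue $n_f$ toward $33/2$ and set the coupling at the Banks-Zaks fixed point~\cite{BZ}, where $\beta_0=O(a)$. The state-operator correspondence gives $RE_\pm=\frac92+\gamma_\pm$ there. It follows that
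\begin{equation}
e_1^\pm=-4,\qquad e_2^+=-12,\qquad e_2^-=-\frac{76}3 .
\end{equation}

This argument does not fix $\hat e_N$, which needs a calculation on the sphere. In Appendix A we find that one-gluon exchange between two quarks or antiquarks in the lowest modes gives
\begin{equation}\label{eq:hyper}
R\,U_{ij}=-2a\,(T_i\cdot T_j)\,s_{ij}.
\end{equation}
Here $s_{ij}=\vec\sigma_i\cdot\vec\sigma_j$ if the two particles are doublets of the same $SU(2)$, and $s_{ij}=0$ otherwise. The one-loop self-energy vanishes in three dimensions. Both multiplets have $T_i\cdot T_j=-\frac23$ and $\sum_{i<j}s_{ij}=-3$, which reproduces $e_1^\pm=-4$.

At order $a^2$, the dependence on $n_f$ comes only from a quark loop inserted in the gluon line. The insertion respects the isometries and parity, so it changes only the coefficients of the exchange and self-energy terms. In a color singlet $\sum_iT_i^2=-2\sum_{i<j}T_i\cdot T_j$. The coefficient of $\beta_0a^2$ is therefore
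\begin{equation}
\hat e=\sum_{i<j}(T_i\cdot T_j)(X_1\,s_{ij}+X_2),
\end{equation}
with the same constants $X_{1,2}$ for baryons and for flavor-nonsinglet mesons. The scalar meson $(0,0)$ has $\hat e_S=4X_1-\frac43X_2$, the vector meson $(\frac12,\frac12)$ has $\hat e_V=-\frac43X_2$, and both nucleon multiplets have $\hat e_N=2X_1-2X_2$. Appendix A gives $\hat e_S=-28/3$ and $\hat e_V=-4$, so
\begin{equation}
\hat e_N=\tfrac12\,\hat e_S+\hat e_V=-\frac{26}3 .
\end{equation}

The lower level is $E_-$, and we arrive at
\begin{equation}\label{eq:Esmall}
RE=\frac92-4a-\frac{76+26\beta_0}3\,a^2+O(a^3).
\end{equation}
Equations~(\ref{eq:exact}) and (\ref{eq:a}) now give
\begin{eqnarray}
E_{\rm tr}&=&-\frac{2a^2}R\Big[\beta_0+\Big(\beta_1+\frac{38\beta_0+13\beta_0^2}3\Big)a+O(a^2)\Big],\label{eq:trsmall}\\
\frac p\epsilon&=&\frac13+\frac{16a^2}{27}\Big[\beta_0+\Big(\beta_1+\frac{122\beta_0+39\beta_0^2}9\Big)a+O(a^2)\Big].\label{eq:wsmall}
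\end{eqnarray}
For $n_f\le6$ both terms in each bracket are positive. The sigma terms are power suppressed, so $E_{\rm tr}$ is due to the trace anomaly.

In a strongly compressed nucleon the anomaly thus carries negative energy and exerts a positive pressure, and $p$ exceeds the conformal value $\epsilon/3$. The sign comes from the attractive color-magnetic interaction in Eq.~(\ref{eq:hyper}). It is reversed for the $(\frac32,0)$ baryon, which has $\sum_{i<j}s_{ij}=+3$.

\section{Volume Scaling and Equilibrium}

\subsection{A sum rule and two special volumes}

The two limits constrain the intermediate region, where neither expansion applies. The spectrum on the sphere is discrete, so $E(R)$ is continuous and piecewise smooth. If two levels cross, the slope of the lowest one can only jump downward. Neither $E$ nor $RE$ can have a minimum at such a kink.

\emph{Sum rule.} By Eq.~(\ref{eq:exact}), $M-4E_{\rm tr}$ is the derivative of $R(M-E)$. This function tends to $-9/2$ as $R\to0$ by Eq.~(\ref{eq:Esmall}), and to zero as $R\to\infty$ by Eq.~(\ref{eq:Elarge}). Hence
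\begin{equation}\label{eq:sumrule}
\int_0^\infty dR\,\Big[M-\int dV\,\langle T^\mu_\mu\rangle_R\Big]=\int_0^\infty dR\,(M-4E_{\rm tr})=\frac92 .
\end{equation}
The integral converges at both ends. Its value, $3/2$ for each valence quark, receives no correction from the coupling or the quark masses. Equation~(\ref{eq:sumrule}) is similar in spirit to the two-dimensional sum rule for scaling dimensions in Ref.~\cite{DSC}.

\emph{Sign change of the trace energy.} The function $RE$ initially decreases from $9/2$ and eventually grows like $MR$. It therefore has an absolute minimum at a finite radius $R_*>0$, where
\begin{equation}
E_{\rm tr}(R_*)=0,\qquad p=\epsilon/3 .
\end{equation}
This holds for any value of $D$.

\emph{Equilibrium.} Suppose $D<-3/2$, which Eq.~(\ref{eq:Dvalue}) satisfies by more than five times its quoted error. Then $E$ approaches $M$ from below at large $R$, and it diverges as $R\to0$. It has an absolute minimum at a finite radius $R_0$, where
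\begin{equation}
p(R_0)=0,\qquad \overline E(R_0)=3E_{\rm tr}(R_0),\qquad E(R_0)<M .
\end{equation}
For $R>R_0$ we have $RE(R)>R_0E(R_0)$, and at $R_0$ we have $(RE)'=E>0$. It follows that $R_*<R_0$. The minimum found in the Skyrme model~\cite{Manton} thus has a counterpart in QCD, implied by asymptotic freedom and the value of the $D$-term.

\subsection{Energy exchange between the two components}

Differentiating Eq.~(\ref{eq:exact}) gives the exact scaling equations
\begin{equation}\label{eq:Q}
V\frac{dE_{\rm tr}}{dV}=E_{\rm tr}-Q,\qquad
V\frac{d\overline E}{dV}=-\frac13\overline E+Q,\qquad
Q=\frac{3E+RE'-R^2E''}{12}.
\end{equation}
The scalings of Ref.~\cite{Liu} were obtained by applying $p=-dE/dV$ to each component separately, which amounts to setting $Q=0$. The solutions of $Q=0$ are precisely the bag-model energies $E=C_1/R+C_2R^3$. However, Eq.~(\ref{eq:FH}) holds only for the full Hamiltonian, since the nucleon is not an eigenstate of either part. Our results give
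\begin{equation}
Q=\frac M4-\frac{5c}{12R^2}+O(R^{-4})\quad(R\to\infty),\qquad
Q=\frac43E_{\rm tr}\,[1+O(a)]\quad(R\to0).
\end{equation}
In both limits $Q$ is as large as $E_{\rm tr}$ itself. The trace energy tends to a constant at large volume and behaves as $-\alpha_s^2V^{-1/3}$ at small volume.

By Eq.~(\ref{eq:Heff}), $E_{\rm tr}\to M/4$ for every shape of space, so the failure of $E_{\rm tr}\propto V$ is not special to the sphere. A constant confining pressure therefore does not follow from Eq.~(\ref{eq:two}). This conclusion concerns the metric volume. It has no bearing on the linear potential between static quarks.

\section{Vortices in Superconductors}

The same construction applies to the Ginzburg-Landau vortex, for which Ref.~\cite{Liu} used a variational profile. Here we can determine the sign of the pressure at every size from the field equations. The energy per unit length is
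\begin{equation}
\mathcal E=\frac12\int dA\,\big(|(\nabla-i\vec{\mathcal A})\Psi|^2+B^2+\lambda W^2\big),\qquad W=\frac{1-|\Psi|^2}2,
\end{equation}
where $\lambda=2\kappa^2$, so that $\lambda>1$ is type II.

Let the transverse space be a two-sphere of area $A=4\pi R^2$ carrying flux $2\pi n$, with $n\ge1$. Put $r=R\chi$ and $\rho=R\sin\chi$, where $\chi$ is the polar angle. By a vortex we mean a smooth solution $\Psi=f(r)e^{in\varphi}$ with $f>0$ except at the north pole. With $u=(n-\mathcal A_\varphi)/\rho$, the field equations are
\begin{equation}\label{eq:GL}
(\rho f')'=\rho\,(u^2-\lambda W)f,\qquad (\rho u)'=-\rho B,\qquad B'=-uf^2,
\end{equation}
and $\rho u$ runs from $n$ to $0$ between the poles.

The mean local pressure is $p=\frac12(B^2-\lambda W^2)$, and the pressure anisotropy is $s=f'^2-u^2f^2$. Since the gradient energy is scale invariant, $P\equiv A^{-1}\int p\,dA$ equals $-d\mathcal E/dA$ along any smooth family of solutions. We prove that every vortex has
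\begin{equation}\label{eq:vortex}
P>0\quad\text{for }\lambda>1,\qquad P<0\quad\text{for }\lambda<1 .
\end{equation}
The proof extends a planar inequality of Gustafson and Sigal~\cite{GS}. The corresponding sign of the radial stress in the plane was observed numerically in Ref.~\cite{Nishino}.

The maximum principle applied to Eq.~(\ref{eq:GL}) gives $W\ge0$ and, between the poles, $u>0$. Because $\rho u$ falls to zero at the south pole $S$, we have $B(S)\ge0$. Then $B'<0$ gives $B>0$ elsewhere. Define
\begin{equation}
\eta_\pm=\rho f\exp\Big(\pm\int_r^{\pi R}u\,dr'\Big),\qquad \zeta_\pm=\eta_\pm\Big(\frac{f'}f\pm u\Big).
\end{equation}
Equation~(\ref{eq:GL}) implies
\begin{equation}\label{eq:zeta}
\zeta_\pm'=-\eta_\pm(\lambda W\pm B),\qquad
-\Big(\frac{\zeta_-'}{\eta_-}\Big)'+\frac{\lambda f^2}{\eta_-}\,\zeta_-=(1-\lambda)f^2u .
\end{equation}
The function $\zeta_+$ decreases to zero at $S$, so it is positive. The function $\zeta_-$ vanishes at both poles. By the second equation, $\zeta_-/(1-\lambda)$ cannot have a nonpositive interior minimum, so it is positive as well. Therefore $s=f^2\zeta_+\zeta_-/(\eta_+\eta_-)$ has the sign of $1-\lambda$.

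Next, $\zeta_-=\int_r^{\pi R}\eta_-(\lambda W-B)\,dr'$. Its sign near $S$ shows that $0\le B\le\lambda W$ at $S$ if $\lambda<1$, and $B\ge\lambda W\ge0$ at $S$ if $\lambda>1$. In both cases $(\lambda-1)\,p(S)\ge0$.

Finally, Eq.~(\ref{eq:GL}) gives $(p+s/2)'=-\rho's/\rho$. An integration by parts yields
\begin{equation}
P=p(S)-\frac14\int_0^\pi d\chi\,\frac{(1-\cos\chi)^2}{\sin\chi}\,s ,
\end{equation}
where the integral converges because $s=O((\pi-\chi)^2)$ near $S$. Both terms have the sign of $\lambda-1$, the second strictly. This proves Eq.~(\ref{eq:vortex}).

The normal state $\Psi=0$ has $\mathcal E=2\pi^2n^2/A+\lambda A/8$. It is linearly stable when the lowest Landau level $B=2\pi n/A$ exceeds $\lambda/2$, that is, for $A<4\pi n/\lambda$. Its pressure vanishes at $A=4\pi n/\sqrt\lambda$, which lies in the stable range only for type I. A type-II vortex thus always gains by expanding. It is the type-I system that shares with the nucleon a tension at large size and an equilibrium at finite size.

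\section{Cosmological Constant}

If $R$ changes adiabatically, the sphere is a closed Friedmann universe containing one nucleon. With $H=\dot R/R$, Eq.~(\ref{eq:Q}) becomes
\begin{equation}
\dot\epsilon_{\rm tr}=-3H\,\frac QV,\qquad \dot{\overline\epsilon}+4H\overline\epsilon=3H\,\frac QV .
\end{equation}
In the $\Lambda$CDM model the vacuum and radiation components are conserved separately, which corresponds to $Q=0$. For the nucleon, $Q/V\to\epsilon_{\rm tr}=\overline\epsilon/3$ at large $R$, and both components dilute as $R^{-3}$. The trace part of the nucleon has the same ratio $p/\epsilon$ as a cosmological constant, but it evolves as matter.

\section{Summary}

We have extended the two-component pressure-energy relations of the nucleon to an equation of state for finite changes of volume. On a three-sphere the stress is uniform and $p=-dE/dV$ exactly. The ratio $p/\epsilon$ lies above $1/3$ at small volume, where we know it through order $\alpha_s^3$. At large volume it is fixed by the combination $2D+3$, with the chiral correction following from Eq.~(\ref{eq:chiral}).

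The trace energy changes sign between the two regimes and obeys the sum rule (\ref{eq:sumrule}). For the empirical $D$-term, the pressures of the two components balance at a finite volume where the energy is below $M$. The exchange term in Eq.~(\ref{eq:Q}) replaces the bag-model scaling laws.

We have shown that $R_*$ and $R_0$ exist but have not computed them. That requires a nonperturbative determination of $E(R)$ at hadronic radii, which the sum rule would test.

\section{Data Availability}

No data or software were generated in this work.

\begin{center}
APPENDIX A: QUARK ENERGIES ON A SMALL SPHERE
\end{center}

We derive Eq.~(\ref{eq:hyper}) and the coefficients $\hat e_S$ and $\hat e_V$. We work in Coulomb gauge on the unit sphere of dimension $d=3-2\delta$, with volume $\Omega=2\pi^{2-\delta}/\Gamma(2-\delta)$. To lowest order the bare coupling is $g_0^2=16\pi^2a\,(\mu_R^2e^{\gamma_E}/4\pi)^\delta$, so
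\begin{equation}\label{eq:g0}
g_0^2/\Omega=8a\,[1-\delta+O(\delta^2)].
\end{equation}
The lowest modes of $H_0=-i\alpha^i\nabla_i$ are Killing spinors, $\nabla_i\psi_0=\frac i2\alpha_i\psi_0$, with energy $d/2$. In radial quantization they are the constant spinors of $\mathbb R^{d+1}$.

\emph{Gluon exchange.} At the point $y\in\mathbb R^{d+1}$, $|y|=1$, the current between these modes is given by the matrix $(y\cdot\gamma)\gamma^B/\Omega$. Its radial part is a uniform charge density, which produces no Coulomb interaction. Its tangential part is, up to a phase, the Killing field $j^B=2y_AS^{AB}/\Omega$, where $S^{AB}$ are the spinor generators of $SO(d+1)$.

A Killing field is a transverse mode with squared frequency $2(d-1)$. Let $C$ be the quadratic Casimir of the pair, so that $\sum_{A,B}S_1^{AB}S_2^{AB}=C-d(d+1)/4$. With $\int y_Ay_B=\Omega\,\delta_{AB}/(d+1)$, the magnetostatic interaction is
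\begin{equation}\label{eq:U}
U_{12}=-\frac{g_0^2\,T_1\cdot T_2}{2(d-1)}\int j_1\cdot j_2=-\frac{g_0^2}\Omega\,T_1\cdot T_2\,\frac{4C-d(d+1)}{2(d^2-1)} .
\end{equation}
For $d=3$, the representations $(0,0)$, $(\frac12,\frac12)$ and $(1,0)$ have $C=0,3,4$. This gives Eq.~(\ref{eq:hyper}). For general $d$, the scalar and vector mesons have $C=0$ and $C=d$, with $T_1\cdot T_2=-C_F=-\frac43$.

\emph{Self-energy.} For $\ell\ge1$, set $x=\ell+1-\delta$ and $G_\ell=\Gamma(\ell+2-2\delta)/[\ell!\,\Gamma(2-2\delta)]$. The real scalar harmonics $Y$ have eigenvalue $k^2=x^2-(1-\delta)^2$ and multiplicity $xG_\ell/(1-\delta)$. The transverse harmonics $A_i$ have $\omega^2=x^2-\delta^2$ and multiplicity $2xG_\ell k^2/\omega^2$~\cite{Harmonics}. The Coulomb and transverse contributions to the self-energy are
\begin{equation}\label{eq:Sigma}
\Sigma=g_0^2C_F\Big[\sum_Y\frac{\langle Y\,{\rm sgn}(H_0)\,Y\rangle}{2k^2}-\sum_A\frac1{2\omega}\Big\langle\alpha\cdot A\,\frac{{\rm sgn}(H_0)}{\omega+|H_0-d/2|}\,\alpha\cdot A\Big\rangle\Big],
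\end{equation}
with expectation values taken in $\psi_0$.

Each intermediate state contains only two energies. To see this, put $v_1=Y\psi_0$, $v_2=-i\alpha\cdot(\nabla Y)\psi_0$, $v_3=\alpha\cdot A\,\psi_0$ and $v_4=-\frac i2\alpha^i\alpha^jF_{ij}\psi_0$, with $F=dA$. The Killing equation gives
\begin{eqnarray}
&&H_0v_1=\tfrac d2v_1+v_2,\qquad\quad H_0v_2=k^2v_1+\tfrac{2-d}2v_2,\nonumber\\
&&H_0v_3=\tfrac{2-d}2v_3+v_4,\qquad H_0v_4=\omega^2v_3+\tfrac{d-4}2v_4 .
\end{eqnarray}
The energies are therefore $\frac12\pm x$ in $v_1$ and $-\frac12\pm x$ in $v_3$. Summed over the harmonics at fixed $\ell$, the overlaps $\langle v_1|v_2\rangle$ and $\langle v_3|v_4\rangle$ vanish by isotropy and parity. The mean energies are then $d/2$ and $(2-d)/2$. It follows that the positive-energy weight exceeds the negative-energy weight by $(1-\delta)/x$ in $v_1$ and by $\delta/x$ in $v_3$.

Equation~(\ref{eq:Sigma}) becomes
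\begin{eqnarray}
\Sigma&=&\frac{g_0^2C_F}{2\Omega}\sum_{\ell\ge1}G_\ell\Big[\frac1{k^2}-\frac{xk^2}{\omega^3}\Big(\frac{1+\delta/x}{\omega+x-2+\delta}-\frac{1-\delta/x}{\omega+x+2-\delta}\Big)\Big]\nonumber\\
&=&\frac{g_0^2C_F}{2\Omega}\sum_{\ell\ge1}G_\ell\Big[\frac{1-3\delta}{k^2\omega^2}-\frac\delta{2\omega^2}+O\Big(\frac{\delta^2}{x^4}\Big)\Big].
\end{eqnarray}
One of the sums telescopes: with $t_\ell=\Gamma(\ell+1-2\delta)/[\ell!\,\Gamma(2-2\delta)]$ we have $2\delta\,G_\ell/\omega^2=t_\ell-t_{\ell+1}$, so $\sum G_\ell/\omega^2=1/(2\delta)$. With $\mathcal H_\ell=\sum_{m\le\ell}1/m$, the other sum is
\begin{equation}
\sum_{\ell\ge1}\frac{G_\ell}{k^2\omega^2}=\sum_{\ell\ge1}\frac{1+2\delta\,[1-\mathcal H_\ell+1/(\ell+2)]}{\ell(\ell+1)(\ell+2)}+O(\delta^2)=\frac14+O(\delta^2).
\end{equation}
Here we used that the sums with numerators $1$, $\mathcal H_\ell$ and $1/(\ell+2)$ equal $\frac14$, $\frac{\pi^2}{12}-\frac12$ and $\frac{\pi^2}{12}-\frac34$. The result is
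\begin{equation}\label{eq:Sigmafinal}
\Sigma=-\frac{3\delta}8\,\frac{g_0^2C_F}\Omega+O(\delta^2).
\end{equation}

\emph{Two-loop coefficients.} The meson energies at one loop are $d+U_{12}+2\Sigma$. Equations~(\ref{eq:g0}), (\ref{eq:U}) and (\ref{eq:Sigmafinal}) give
\begin{equation}
E_S=d-C_F(6+2\delta)\,a+e_Sa^2+\dots,\qquad E_V=d-3C_F\,\delta\,a+e_Va^2+\dots,
\end{equation}
where $e_{S,V}$ are the two-loop coefficients at $d=3$, and the dots are of order $a\delta^2$, $a^2\delta$ and $a^3$.

The beta function vanishes at $\delta=-\beta_0a+O(a^2)$. At this point the gauge-invariant sector is conformal in perturbation theory~\cite{Braun}, and the energies equal scaling dimensions. The conserved vector current has dimension $d$. The nonsinglet scalar density has dimension $d-\gamma_m$, with~\cite{Tarrach}
\begin{equation}
\gamma_m=8a+\Big(\frac{184}3+\frac{20}3\beta_0\Big)a^2+O(a^3).
\end{equation}
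The terms of order $a$ agree with our calculation. Those of order $a^2$ give
\begin{equation}
e_S=-\frac{184}3-\frac{28}3\,\beta_0,\qquad e_V=-4\beta_0 .
\end{equation}
Hence $\hat e_S=-28/3$ and $\hat e_V=-4$, as used in the text.

\end{document}
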